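\documentclass[aps,amsfonts,amsmath,prd,preprint,nofootinbib]{revtex4}

\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}

\begin{document}

\title{Boundary measure of a multiverse with colliding bubbles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}

We study the multiverse measure defined by a UV cutoff at the future boundary. Bubbles are modeled as light cones in a fixed conformal geometry. The landscape is finite and irreducible, it may contain terminal vacua, and collisions are included to all orders. If all dimensionless decay rates are below $1/8$, we prove that the regulated frequencies of events converge in almost every eternally inflating history. The limits follow from an exact rate equation. They are the same for all initial conditions and all continuous boundary metrics. The limiting density of events is covariant under conformal maps which turn no bubble inside out. Full conformal invariance, however, fails in the UV unless all inflating vacua have the same decay rate. It fails even when there are no terminal vacua and detailed balance holds.

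\end{abstract}

\maketitle

\section{Introduction}

Eternal inflation produces every allowed kind of event infinitely often, so relative frequencies have a meaning only after a regulator is chosen (see \cite{review} for a review). Garriga and Vilenkin \cite{GV} proposed to place this regulator at the future boundary. One keeps the events whose boundary images are larger than a length $\xi$, and then lets $\xi\to0$. They argued that the result forgets the initial state and is close to the scale factor cutoff \cite{DGSV}. They also conjectured that the boundary description is conformally invariant in the UV.

The proposal led to the light-cone time cutoff \cite{Bousso,BY,BFLR} and to the comoving apparent horizon cutoff \cite{CAH}. These measures are evaluated with the rate equation of Ref.~\cite{GSVW}, which describes the average volumes of nested, non-colliding bubbles. That treatment leaves four questions open.

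{\em Collisions.} Every bubble collides with infinitely many others \cite{GW}. The collisions retain a memory of the initial surface \cite{GGV}, and they can create new vacua, even inflating ones out of terminal bubbles \cite{EGHL,JY}. Salem \cite{Salem} added the leading collision term to the rate equation. One would like to know whether the attractor survives when all orders are included.

{\em A single multiverse.} The proposal is to count events in one history, whereas the rate equation gives ratios of ensemble averages. The passage from one to the other is usually assumed (see e.g.~\cite{GuthV}). On a tree it follows from the theory of branching processes \cite{KS}, but overlapping bubbles do not form a tree.

{\em The boundary metric.} A cutoff length requires a metric, and the bulk supplies only a conformal class. Bousso {\em et al.} \cite{BFLR} fix the metric by requiring constant scalar curvature. Vilenkin \cite{CAH} argued that smooth Weyl rescalings should not matter, and conjectured that all purely geometric gauge conditions give the same probabilities.

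{\em Conformal invariance.} Evidence for this symmetry was found in the size distribution of bubbles \cite{GV2}. Freivogel and Kleban \cite{FK} obtained conformal correlators for identical vacua and non-interacting bubbles. Harlow {\em et al.} \cite{tree} treated general landscapes on a tree, and found a $p$-adic conformal symmetry when detailed balance holds and terminal vacua are absent. This suggests that the same two conditions should suffice in the continuum.

Here we answer these questions in the continuum model of Refs.~\cite{GW,FK}, extended to vacuum-dependent rates and general collision rules. The first three answers support the proposal of \cite{GV}, and turn it into a theorem for this model. The fourth is negative: the two conditions do not suffice, and a generic landscape is not invariant under the full conformal group.

Section II defines the model. In Section III we show that the history along a comoving line breaks into independent episodes, which leads to an exact rate equation. The measure is constructed in Section IV, and its symmetries are examined in Section V. Section VI discusses the scope of the results.

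\section{The future boundary}

\subsection{Bubbles and collisions}

We label a bulk point by $p=(x,r)$, where $x\in\mathbb{R}^3$ and $r>0$ is minus the conformal time. Its future light cone meets the boundary in the open ball $B_p=B(x,r)$. Thus $p$ precedes $p'$, written $p\prec p'$, when $B_{p'}$ is a proper subset of $B_p$. The four-volume in Hubble units is $d^3x\,dr/r^4$. A bubble fills the future light cone of its nucleation point $p$. We call $r$ its radius, and say that it covers the points of $B_p$. As in \cite{GW,FK}, the effect of the walls on the causal structure is neglected.

There are finitely many vacua, each inflating or terminal. In an inflating vacuum $i$, bubbles of $j$ nucleate at the rate $\lambda_{ji}$ per unit $d^3x\,dr/r^4$. Nothing nucleates in a terminal vacuum. We set
\beq
\kappa_{ji}=\frac{4\pi}{3}\lambda_{ji},\qquad \kappa_i=\sum_j\kappa_{ji},\qquad K=\max_i\kappa_i .
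\eeq
We assume that each inflating vacuum can be reached from each other one by successive nucleations, and that
\beq
0<K<1/8. \label{K}
\eeq
No assumption is made about the ratios of the rates.

The outcome of collisions is specified by a rule $\Phi(i,S)$. This is the vacuum found at a point whose past contains exactly the finite set of bubbles $S$, if the initial vacuum was $i$. It may depend on the decay channels of these bubbles and on their causal order. For empty $S$ it equals $i$, and for a single bubble it is the daughter vacuum. Our only further requirement is
\beq
\Phi(i,S\cup S')=\Phi\big(\Phi(i,S),S'\big)\qquad\hbox{if } S\prec S', \label{comp}
\eeq
where $S\prec S'$ means that every member of $S$ precedes every member of $S'$. In words, bubbles which form in the common future of $S$ know about $S$ only through the vacuum it has left there.

One example is the rule that the lowest vacuum among the causally latest bubbles of $S$ prevails. Another is the superposition rule of \cite{FK}. In general, $S$ splits uniquely into a chain $S_1\prec S_2\prec\cdots$ of clusters which cannot be split further. Eq.~(\ref{comp}) allows any outcome for each cluster of two or more bubbles. Classical transitions \cite{EGHL,JY} are therefore included.

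Nucleation takes place in a region ${\cal D}\subset\{r\le1\}$, the future of a fiducial surface on which the vacuum is some inflating $i_0$. We denote by $U$ the open set of boundary points near which ${\cal D}$ contains all points of sufficiently small $r$.

It is convenient to generate the history from a Poisson process of {\em candidates}, with density $(3K/4\pi)\,d^3x\,dr/r^4$ in $r\le1$. Each candidate carries an independent mark, uniform in $[0,1]$. For each $i$ we divide $[0,\kappa_i/K]$ into intervals $I_{ji}$ of length $\kappa_{ji}/K$. The vacuum at $p$ is
\beq
\sigma(p)=\Phi(i_0,\{\hbox{bubbles preceding }p\}),
\eeq
and a candidate at $p\in{\cal D}$ becomes a bubble of $j$ if its mark lies in $I_{j\sigma(p)}$. Otherwise it has no effect. Each point is preceded by finitely many candidates, so this recursion defines the history uniquely.

\subsection{Events}

Let $S(x,r)$ be the set of bubbles of radius at least $r$ which cover $x$. Then $\Phi(i_0,S(x,r))$ is the vacuum at the boundary point $x$, seen with resolution $r$. The regions where it is inflating are the ``sponges'' of \cite{GV}.

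A class of events is described by its number per unit $d^3x\,dr/r^4$,
\beq
F(x,r)=F\big(i_0,S(x,r);x,r\big).
\eeq
We take $F$ to be bounded, measurable, and invariant under translations and dilatations. We also require that it forgets walls which are far outside the horizon. That is, for some $L\ge0$,
\beq
F(i,S\cup S';x,r)=F\big(\Phi(i,S),S';x,r\big) \label{depth}
\eeq
whenever $S\prec S'$ and all the balls of $S$ contain $B(x,2e^Lr)$. Finally, $F(i,\emptyset;x,r)=0$ for terminal $i$. We call such a function an {\em observable}. Observables used for counting are non-negative.

The simplest example is $F_1$, which is $1$ if $\sigma(x,r)$ is inflating and $0$ otherwise. It has $L=0$, as do the nucleation rates. Observers who form within a proper time $\beta$ (in Hubble units) of the nucleation of their bubble are also included. For a bubble nucleated at $(0,R)$ they satisfy $R^2+r^2-|x|^2\le2Rr\cosh\beta$, and hence $R-|x|\le 2r\cosh\beta$. Any $L$ with $e^L>\cosh\beta$ will then do, however far out on the open slices they live. Their bubble may be terminal, in which case $(x,r)$ just labels the position and size of the boundary image of the event.

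\section{An exact rate equation}

In this Section we follow a single comoving line $x$, and take ${\cal D}=\{r\le1\}$. We use the time $t=-\ln r$, and write $F(t)$ for $F(x,e^{-t})$.

\subsection{Busy periods}

Any candidate in the past of one that covers $x$ also covers $x$. So $F(t)$ depends only on the candidates covering $x$. Write their centers as $x+e^{-t}z$. They arrive as a Poisson process of rate $K$ in $t$, with $z$ uniform in the unit ball. To each we assign the duration
\beq
\ell=\ln\frac{2}{1-|z|},
\eeq
and we call it active from $t$ until $t+\ell$. Its ball contains $B(x,2e^{-t-\ell})$. It therefore precedes every candidate that arrives after it has ceased to be active.

We say that the line is {\em idle} when no candidate is active. Idle intervals alternate with {\em busy periods}, as in a queue with infinitely many servers \cite{queue}. At an idle time, all earlier bubbles covering $x$ precede all later ones. By Eq.~(\ref{comp}), the history then starts afresh from the current vacuum. Every collision seen from the line takes place within one busy period, and different busy periods consist of independent, identically distributed sets of candidates.

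Let $T$ be the length of a busy period and $n$ the number of its candidates. We shall need the bounds
\beq
\E\,e^{T/8}<2,\qquad \E\big[e^{T/8};\,n\ge2\big]\le32K. \label{busy}
\eeq
To prove them, note first that
\beq
\E\,e^{\ell/4}=2^{1/4}\int_0^1\frac{3y^2\,dy}{(1-y)^{1/4}}=2^{1/4}\,\frac{128}{77}<2 .
\eeq
Start the busy period at $t=0$. Let $Q_t$ be the sum of the durations of all arrivals in $[0,t]$, minus $t$. The active intervals cover $[0,T)$, so $Q_T\ge0$. The process $\exp(Q_t/4+t/8)$ is a positive supermartingale, because $K(\E e^{\ell/4}-1)-1/4+1/8<0$ by (\ref{K}). Stopping it at $T$ gives the first bound. If $n\ge2$, the second arrival occurs at a time $u<\ell_1$. Starting the supermartingale there gives
\[
\E[e^{T/8};n\ge2]\le K\int_0^\infty du\,e^{-u/8}\,\E\, e^{(\ell_1+\ell_2)/4}\le32K .
\]

\subsection{The attractor}

For inflating $i$ and $j$, let $G_{ji}(du)$ be the probability that a busy period which begins in vacuum $i$ has length in $du$ and leaves the vacuum $j$. Define
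\beq
\hat G(\theta)=\int_0^\infty e^{\theta u}\,G(du),\qquad M(\theta)=K\big[\hat G(\theta)-1\big].
\eeq
By (\ref{busy}), these matrices are analytic and bounded for ${\rm Re}\,\theta<1/8$. For real $\theta$, $\hat G$ is non-negative. It is also irreducible, since a busy period may consist of one nucleation.

Let $\Lambda(\theta)$ be the Perron-Frobenius eigenvalue of $M(\theta)$. It is continuous and non-decreasing, with $\Lambda\ge-K$ and $\Lambda(0)\le0$. Hence $\theta+\Lambda(\theta)$ has exactly one zero $q$, and $0\le q\le K$. There are then strictly positive column and row vectors $v$ and $h$ with
\beq
M(q)\,v=-q\,v,\qquad h\,M(q)=-q\,h,\qquad h\,[1+M'(q)]\,v=1. \label{rate}
\eeq
This replaces the dominant eigenvalue problem of \cite{GSVW}. The matrix depends on its own eigenvalue because collisions take time. If there are no terminal vacua, the columns of $\hat G(0)$ sum to one and $q=0$.

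Let $A_{ji}(t)$ be the probability that a line which starts in $i$ is idle and in $j$ at time $t$. We claim that for some $\epsilon>0$, with $q+\epsilon<1/8$,
\beq
A_{ji}(t)=e^{-qt}\big[v_jh_i+O(e^{-\epsilon t})\big]. \label{A}
\eeq
The line leaves the idle state at the rate $K$ and returns to it when a busy period ends, so
\beq
\dot A(t)=-KA(t)+K\int_0^tG(du)\,A(t-u),\qquad A(0)=1 .
\eeq
It follows that $\hat A(\theta)\equiv\int_0^\infty e^{\theta t}A\,dt=-[\theta+M(\theta)]^{-1}$ for ${\rm Re}\,\theta<0$.

Suppose that $[\theta+M(\theta)]y=0$, with $y\ne0$ and ${\rm Re}\,\theta\le q$. Then $|K-\theta|\,|y_j|\le K\sum_i\hat G_{ji}(q)|y_i|$. Contracting with $h$ gives $|K-\theta|\le K-q$, which forces $\theta=q$. At that point the kernel is one dimensional, and (\ref{rate}) shows that $\hat A$ has the simple pole $vh/(q-\theta)$.

Since $M$ is bounded, $\hat A-(1-\theta)^{-1}=O(|\theta|^{-2})$ at large $|\theta|$. In particular, the poles of $\hat A$ lie in a bounded region. They are isolated, so for small $\epsilon$ the only one with ${\rm Re}\,\theta\le q+\epsilon$ is $q$. We now invert the transform of $A(t)-e^{-t}$ and move the contour to ${\rm Re}\,\theta=q+\epsilon$. The pole gives the first term of (\ref{A}), and the remaining integral, which converges absolutely, gives the second.

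Next, let $\bar F_i(t)$ be the mean of an observable on a line which starts in $i$. Let $g_j(u)=\E[F(u+L);\,T>u]$, for a busy period which begins at time zero in $j$. By (\ref{busy}), $g_j(u)=O(e^{-u/8})$. At time $t-L$ the line is either idle, or in a busy period of some age $u$. Using (\ref{depth}), we have for $t\ge L$
\beq
\bar F_i(t)=\sum_j\Big[\bar F_j(L)A_{ji}(t-L)+K\int_0^{t-L}du\,g_j(u)A_{ji}(t-L-u)\Big].
\eeq
Terminal $j$ do not contribute, since no bubble covers $x$ after an idle time in a terminal vacuum. Substituting (\ref{A}), we obtain
\beq
e^{qt}\bar F_i(t)=c_F\,h_i+O(e^{-\epsilon t}), \label{mean}
\eeq
where
\beq
c_F=e^{qL}\sum_jv_j\Big[\bar F_j(L)+K\int_0^\infty du\,e^{qu}g_j(u)\Big]. \label{c}
\eeq
Eq.~(\ref{mean}) also holds for terminal $i$ if we put $h_i=0$. Note that $c_{F_1}\ge\sum_jv_j>0$.

As a check, take one inflating vacuum with decay rate $\kappa$, and let all bubbles and all overlaps be terminal. Then $\hat G=0$ and $q=\kappa$, the known exact value \cite{GW,FK}.

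\subsection{Small nucleation rates}

This Subsection relates (\ref{rate}) to the usual rate equation, and is not needed later. Let $e_j$ be the unit vector of an inflating vacuum $j$, with $e_j=0$ for terminal $j$. Consider the vector observable $e_\Phi$, where $\Phi=\Phi(i_0,S(x,r))$. Its coefficient (\ref{c}) is a vector $f$, which gives the relative volumes of the sponges. Let $(i;jk)$ denote the outcome of a collision between bubbles of $j$ and $k$ in the parent $i$. Then
\beq
\Big[M^{(1)}+\frac{11}{6}M^{(2)}+q\Big]f=O(K^3)\,\|f\|, \label{second}
\eeq
where
\beq
M^{(1)}e_i=\sum_k\kappa_{ki}(e_k-e_i),\qquad
M^{(2)}e_i=\sum_{j,k}\kappa_{ji}\big[\kappa_{ki}(e_{(i;jk)}-e_j)-\kappa_{kj}(e_k-e_j)\big].
\eeq
The norm is the sum of absolute values, and the constant in the error does not depend on the landscape or on $\Phi$. The matrix $M^{(1)}$ is that of \cite{GSVW}, and a correction of second order was first derived in \cite{Salem}.

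To obtain (\ref{second}), let $J$ be the expected rate of change of $e_\Phi$, given the past. It is an observable with $L=0$ and $\|J\|\le2K$. Integrating $d\,\E e_\Phi/dt=\E J$ over a unit interval at late times gives $c_J=-qf$. Thus $\Delta=J-M^{(1)}e_\Phi$ has $c_\Delta=-(q+M^{(1)})f$.

We can also compute $c_\Delta$ from (\ref{c}). At idle times $\Delta=0$. Suppose next that the busy period has so far had one candidate, which became a bubble a time $u$ ago. A new candidate lies in its future with probability $(1-e^{-u})^3$, and in that case contributes nothing to $\Delta$. Otherwise it appears in the parent vacuum and may collide. These configurations contribute
\beq
M^{(2)}v\int_0^\infty du\,e^{(q-K)u}\big[1-(1-e^{-u})^3\big]=\Big[\frac{11}{6}+O(K)\Big]M^{(2)}v .
\eeq
All others have $n\ge2$. They contribute $O(K^3)\|v\|$, by (\ref{busy}) and $\|\Delta\|\le4K$. Finally, (\ref{c}) gives $f_j\ge v_j$ and $\|f-v\|\le8K\|v\|$, while $\|M^{(2)}\|\le4K^2$. We may therefore replace $v$ by $f$, and (\ref{second}) follows.

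\section{The boundary measure}

We now return to a general fiducial surface, and count events in one history. A {\em size function} is any assignment of a size $\rho(x,r)$ to the ball $B(x,r)$ such that
\beq
\rho(x,r)/r\to\Omega(x)\qquad(r\to0), \label{size}
\eeq
locally uniformly in $U$, with $\Omega$ continuous and positive. For instance, $\rho$ may be the diameter of the ball, or the cube root of its volume, in any continuous Riemannian metric. This metric need not be conformally flat. We select a part of the boundary by a continuous weight $\psi\ge0$ with compact support in $U$. The regulated number of events is
\beq
N_F(\xi)=\int_{r\le1}\frac{d^3x\,dr}{r^4}\,\psi(x)\,F(x,r)\,\Theta\big(\rho(x,r)-\xi\big).
\eeq

Call $B(x,r)$ an {\em undisturbed region} if $\sigma(x,r)$ is inflating and every bubble of radius at least $r$ which meets the ball contains it. We say that inflation is eternal in an open set $V$ if $V$ contains undisturbed regions of arbitrarily small radius.

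\medskip
{\em Theorem 1.} Let $d=3-q$. There is a random, locally finite measure $\mu$ on $U$ with the following properties.

(a) For each observable $F\ge0$, with probability one,
\beq
\lim_{\xi\to0}\xi^dN_F(\xi)=\frac{c_F}{d}\int\psi\,\Omega^d\,d\mu \label{main}
\eeq
for all weights $\psi$ and all size functions $\rho$ simultaneously.

(b) Let $V$ be a non-empty open set with compact closure in $U$. Then $\mu(V)>0$ with positive probability. Moreover, $\mu(V)>0$ in almost every history in which inflation is eternal in $V$.
\medskip

The history, the initial conditions and the metric enter (\ref{main}) only through a factor which is common to all events. Hence, if inflation is eternal where $\psi>0$, and if $c_{F'}>0$, then almost surely
\beq
\lim_{\xi\to0}\frac{N_F(\xi)}{N_{F'}(\xi)}=\frac{c_F}{c_{F'}} . \label{ratio}
\eeq
The metric may even be chosen after the history is known. Within this model, the conjecture of \cite{CAH} is therefore true for every gauge condition that yields a continuous metric.

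The proof conditions on an intermediate time, as is customary for branching processes \cite{KS} and random cutout measures \cite{SS}. The busy periods replace the branching structure. Below, $C$ denotes constants which may depend on the model, on $F$ and on $\psi$, but not on time.

{\em One line.} Choose $s_0$ so that all candidates which arrive after $s_0$ and cover a point of the support of $\psi$ lie in ${\cal D}$. Fix $x$ in this support, and let $s\ge s_0$. Let $\tau$ be the first idle time at or after $s$, and $\sigma_\tau$ the vacuum at that time. Let $\chi$ be $1$ if the vacuum was inflating when the line was last idle up to time $s$, and $0$ otherwise. Write $P(t)$ for the probability of being idle and inflating at $t$. For $0\le\theta\le1/8$,
\beq
\E[\chi e^{\theta\tau}]=e^{\theta s}P(s)+K\int_0^sdu\,P(s-u)\,e^{\theta(s-u)}\,\E[e^{\theta T};T>u]. \label{tau}
\eeq
The same decomposition, with $\chi$ omitted and $P$ bounded by $1$, shows that $\E e^{q\tau}\le C$ for $s=s_0$. Restarting the line at that idle time and using (\ref{A}), we find $P(t)\le Ce^{-qt}$. Eq.~(\ref{tau}) then gives
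\beq
\E\big[\chi e^{(q+\epsilon)\tau}\big]\le Ce^{\epsilon s}. \label{tau2}
\eeq

For $t\ge s+L$ we have
\beq
\Big|e^{qt}\,\E[F(t)\,|\,\hbox{line up to }\tau]-c_Fe^{q\tau}h_{\sigma_\tau}\Big|\le C\chi\,e^{q\tau}e^{-\epsilon(t-\tau)}. \label{restart}
\eeq
Indeed, if $\chi=0$ both terms on the left vanish. If $\chi=1$ and $\tau\le t-L$, this is (\ref{mean}) for the restarted line. If $\chi=1$ and $\tau>t-L$, it follows from the boundedness of $F$.

Let ${\cal F}_s$ denote the information in all candidates of radius at least $e^{-s}$, and define
\beq
Y_s(x)=\E\big[e^{q\tau}h_{\sigma_\tau}\,|\,{\cal F}_s\big].
\eeq
This does not depend on $F$. Candidates which miss $x$ are independent of those which cover it, so (\ref{tau2}) and (\ref{restart}) imply
\beq
\E\Big|e^{qt}\,\E[F(x,e^{-t})\,|\,{\cal F}_s]-c_FY_s(x)\Big|\le Ce^{-\epsilon(t-s)}. \label{line}
\eeq

{\em Many lines.} Set
\beq
X^F_t=e^{qt}\int d^3x\,\psi(x)F(x,e^{-t}),\qquad Y_s=\int d^3x\,\psi(x)Y_s(x).
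\eeq
No candidate of radius less than $e^{-s}$ covers two points more than $2e^{-s}$ apart. Given ${\cal F}_s$, the values of $F$ at two such points are independent. The conditional variance of $X^F_t$ is therefore at most $Ce^{2qt-3s}$. Combining this with (\ref{line}) and $q<1/8$, we find for large $s$
\beq
\E|X^F_t-c_FY_s|\le C\big(e^{qt-3s/2}+e^{-\epsilon(t-s)}\big)\le Ce^{-\epsilon s},\qquad 2s\le t\le4s. \label{many}
\eeq

Apply this to $F_1$ with $t=4s$, once at $s$ and once at any $s'\in[s,2s]$. Since $c_{F_1}>0$, we get $\E|Y_s-Y_{s'}|\le Ce^{-\epsilon s}$. Summing over successive doublings of $s$, we see that $Y_s$ converges in the mean to a limit $\mu(\psi)$, with an error of the same order. Then (\ref{many}) gives, for every $F$,
\beq
\E\big|X^F_t-c_F\,\mu(\psi)\big|\le Ce^{-\epsilon t/2}. \label{L1}
\eeq

{\em Removing the cutoff.} By (\ref{L1}), the integral $\int_0^\infty e^{\epsilon t/4}|X^F_t-c_F\mu(\psi)|\,dt$ has a finite mean, so it is finite with probability one. For $\rho=r$ and $t_\xi=-\ln\xi$, it follows that almost surely
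\beq
\xi^dN_F(\xi)=\int_0^{t_\xi}dt\,e^{-d(t_\xi-t)}X^F_t=\frac{c_F}{d}\,\mu(\psi)+O(\xi^{\epsilon/4}).
\eeq
This holds simultaneously for a countable family of weights, which we take to be dense among those supported in each member of a compact exhaustion of $U$. The left-hand side is a positive linear functional of $\psi$. So the convergence extends to all weights, and $\mu(\psi)$ is the integral of $\psi$ against a locally finite measure.

The extension to other size functions involves no further probability. Use a partition of unity to split $\psi$ into pieces. On the support of each piece we have $\Omega_-<\rho/r<\Omega_+$ at small $r$, with $\Omega_+/\Omega_-$ as close to one as we like. Up to a bounded contribution from large $r$, the count for this piece lies between the counts with the cutoffs $r>\xi/\Omega_-$ and $r>\xi/\Omega_+$. The corresponding limits carry the factors $\Omega_-^d$ and $\Omega_+^d$. Refining the partition proves (a).

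{\em Positivity.} With probability $e^{-Ks_0}$, a line has no arrivals before $s_0$. Eqs.~(\ref{mean}) and (\ref{L1}) for $F_1$ then give $\E\mu(\psi)\ge e^{-Ks_0}h_{i_0}\int\psi\,d^3x$. This proves the first part of (b).

Now suppose that $V$ contains an undisturbed region $B(x,r)$, with $r=e^{-s}$ small. This is decided by ${\cal F}_s$. With a fixed positive probability, no candidate with radius in $[r/4,r)$ meets $B(x,r/2)$. Every smaller candidate that meets $B(x,r/2)$ lies inside $B(x,r)$. By (\ref{comp}), the history over $B(x,r/2)$ is then that of a multiverse started at radius $r/4$ in the vacuum $\sigma(x,r)$. The first part of (b) and scale invariance give
\beq
\Prob\big(\mu(V)>0\,|\,{\cal F}_s\big)\ge\delta>0, \label{levy}
\eeq
with $\delta$ independent of $s$.

An undisturbed region remains undisturbed if it is shrunk slightly. So if inflation is eternal in $V$, (\ref{levy}) holds at arbitrarily large rational $s$. By L\'evy's zero-one law, its left-hand side tends to zero almost surely in histories with $\mu(V)=0$. This completes the proof.

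\medskip
Theorem 1 also fixes the relation between the different versions of the boundary cutoff. If events of class $F$ are given the size $\rho=w_Fr$, their probabilities are
\beq
P_F\propto w_F^{\,d}\,c_F . \label{w}
\eeq
The light-cone time cutoff has $w_F=1$. For events in a vacuum with Hubble rate $H_F$, the flat-slicing scale factor is $a=1/(H_Fr)$, so a cutoff on $a$ has $w_F=H_F$. The prescription of \cite{GV} keeps events which need the physical resolution $\lambda_{min}$ when $\lambda_{min}/a>\xi$, so it has $w_F=\lambda_{min}H_F$. It differs from the cutoff on $a$ by exactly $\lambda_{min}^d$, to all orders in collisions.

Eq.~(\ref{w}) shows as well that some regularity of $\Omega$ is needed in Theorem 1. A Weyl factor which follows the local vacuum down to the cutoff does change the probabilities, as noted in \cite{BFLR,CAH}.

\section{Conformal invariance}

A conformal (M\"obius) map $\varphi$ takes spheres to spheres and preserves $d^3x\,dr/r^4$ \cite{FK}. It takes a ball to a ball unless its pole lies in the closure of that ball. A ball which contains the pole is turned inside out. The two cases behave differently.

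\subsection{Covariance}

Let ${\cal D}$ be the future of one point, with boundary image $B$. This describes a pocket of the vacuum $i_0$, with all its descendants and their collisions. Let $\mu_B$ be the corresponding measure.

\medskip
{\em Theorem 2.} If the pole of $\varphi$ lies outside the closure of $B$, then $\mu_{\varphi(B)}$ has the same probability distribution as the image of $|\varphi'|^d\mu_B$ under $\varphi$. Here $|\varphi'|$ is the local stretching factor.
\medskip

To see this, note that $\varphi$ maps the balls in $B$ onto those in $\varphi(B)$. It preserves their order and the density of candidates. It therefore takes a random history of the first pocket into a random history of the second, with the same vacuum at corresponding points. The image of $B(x,r)$ has a center tending to $\varphi(x)$, and a radius $\rho(x,r)$ which satisfies (\ref{size}) with $\Omega=|\varphi'|$. Counting $F_1$ in the second pocket with the flat cutoff is thus the same as counting it in the first with the size function $\rho$. Applying (\ref{main}) to both counts proves the theorem.

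The density of $\mu$ thus transforms as a primary field of dimension $3-d=q$, in the presence of terminal vacua and collisions. For example, let $B$ be the unit ball. Then $(1-|x|^2)^{-d}\,\E\mu_B$ is invariant under the $SO(3,1)$ which preserves $B$, so it is a multiple of the hyperbolic volume. This gives the exact profile
\beq
\E\,\mu_B(d^3x)\propto\frac{d^3x}{(1-|x|^2)^{q}} .
\eeq

\subsection{Inversions}

An inversion about a point inside a bubble makes a bubble of $j$ in $i$ look like a bubble of $i$ in $j$. In equilibrium, detailed balance gives these two the same abundance, which is why it leads to conformal symmetry on the tree \cite{tree}. In the continuum, however, a wall is also struck by smaller bubbles, and these nucleate on the parent side. The pattern of collisions therefore records which side was the parent.

To make this precise, take ${\cal D}=\{r\le1\}$. Consider the points of the sphere $\partial B_b$ of a bubble $b$ which lie on no other bubble sphere. Group two such points together if no bubble sphere separates them. A group with more than one point will be called a {\em face}. All points of a face are covered by the same set $S$ of bubbles. This set is finite, since only finitely many bubbles can cover two given points.

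At any sufficiently fine resolution, the vacuum next to a point of the face is $\Phi(i_0,S)$ outside the sphere and $\Phi(i_0,S\cup\{b\})$ inside. We call these the outer and inner vacua of the face. A conformal map carries faces to faces, together with the vacua on their two sides. It also preserves their Hausdorff dimension.

\medskip
{\em Theorem 3.} (a) With probability one, every face $W$ with outer vacuum $i$ satisfies
\beq
\dim W\le2-\kappa_i. \label{dim}
\eeq
(b) Suppose that the $\kappa_i$ of the inflating vacua are not all equal. Then there is a $\delta>0$ such that the following holds for all small $\xi$. With probability at least $\delta\xi^q$, the image of the bubble pattern under $x\to\xi^2x/|x|^2$ has a face which violates (\ref{dim}) and lies in the shell $\xi/8<|x|<8\xi$.
\medskip

The inversion maps this shell onto itself. Without terminal vacua $q=0$, so the pattern in the shell and its image are distinguished by an event whose probability is zero for one and at least $\delta$ for the other, at every small scale. With terminal vacua, the factor $\xi^q$ is just the order of the probability that the origin is still inflating. The dimension estimates in the proof are the standard ones for random cutouts \cite{Zahle,SS}. The additional step is to identify which rate controls a face.

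{\em The upper bound.} Call a candidate an $i$-candidate if its mark is at most $\kappa_i/K$. Let $Z_i(b,r_0)$ be the set of points of $\partial B_b$ which are covered by no $i$-candidate of radius less than $r_0$.

Take $x\in W$. Choose a rational $r_0$, smaller than the radius of $b$, such that $B(x,2r_0)$ lies inside all the balls of $S$. A candidate of radius less than $r_0$ which covers $x$ is preceded by exactly the bubbles $S$, so it appears in the vacuum $i$. It has not become a bubble, because it is not in $S$. Hence it is not an $i$-candidate, and $x\in Z_i(b,r_0)$. There are countably many sets $Z_i(b,r_0)$, so it is enough to bound the dimension of each.

Condition on the candidates of radius at least $r_0$, which determine $b$. Cover $\partial B_b$ by $O(\eta^{-2})$ balls of radius $\eta$. One of these can meet $Z_i(b,r_0)$ only if no $i$-candidate of radius less than $r_0$ contains it. This has probability
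\beq
\exp\Big[-\kappa_i\int_\eta^{r_0}\Big(1-\frac{\eta}{r}\Big)^3\frac{dr}{r}\Big]\le e^{3\kappa_i}\Big(\frac{\eta}{r_0}\Big)^{\kappa_i}.
\eeq
The expected number of balls needed to cover $Z_i(b,r_0)$ is therefore $O(\eta^{\kappa_i-2})$. By Fatou's lemma, its Hausdorff measure vanishes almost surely in every dimension above $2-\kappa_i$. This proves (a).

{\em A face which attains the bound.} A chain of nucleations leads from the inflating vacuum with the smallest decay rate to the one with the largest. It must contain a step $i\to j$ with $\kappa_j>\kappa_i$. Consider the following events.

(i) The line $x=0$ is idle and in the vacuum $i$ at $t=-\ln\xi$.

(ii) The next candidate $b$ covering the origin has radius $R\in(\xi/4,\xi/2)$, has $|z|<1/2$, and becomes a bubble of $j$.

(iii) No candidate of radius at least $R$ meets $B(0,2R)$ without covering the origin.

(iv) $\dim Z_i(b,R)\ge2-\kappa_i$.

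By (\ref{A}), the probability of (i) is at least a constant times $\xi^q$. Given (i), event (ii) has a fixed positive probability. Given $b$, the events (iii) and (iv) concern disjoint sets of candidates which have not been examined so far. The probability of (iii) is at least
\beq
\exp\Big[-K\int_1^\infty\frac{(y+2)^3-y^3}{y^4}\,dy\Big]=e^{-44K/3}.
\eeq

For (iv), restrict the normalized area on $\partial B_b$ to the points covered by no $i$-candidate with radius in $(\eta,R)$, and multiply it by $(R/\eta)^{\kappa_i}$. As $\eta$ decreases, these measures form a martingale of mean mass one. A ball which covers both $x$ and $y$ has radius greater than $|x-y|/2$. The mean product of the densities at $x$ and $y$ is therefore at most $(2R/|x-y|)^{\kappa_i}$.

It follows that the total mass has a bounded second moment, and that the mean energy for the kernel $|x-y|^{-\alpha}$ is bounded for each $\alpha<2-\kappa_i$. The limiting measure is thus non-zero with a probability which is positive and independent of $R$. It is supported on the closed set $Z_i(b,R)$ and has finite energy for all such $\alpha$. Frostman's criterion gives (iv).

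Suppose now that all four events occur. Let $S$ be the set of bubbles which covered the origin before $b$. By (i), they all contain $B(0,2\xi)$. Hence they contain $\partial B_b$, and every candidate of radius less than $R$ that meets it.

No bubble outside $S$ covers a point of $Z_i(b,R)$. For if there were such bubbles, the largest would have radius less than $R$, by (ii) and (iii). It would be preceded by exactly $S$, so it would be an $i$-candidate, which is a contradiction. After the removal of countably many circles, $Z_i(b,R)$ therefore lies in a single face. This face has outer vacuum $i$, inner vacuum $j$ and dimension $2-\kappa_i$, and it lies in the shell.

Since $b$ covers the origin, the inversion exchanges its two sides. The image face has outer vacuum $j$ and dimension $2-\kappa_i>2-\kappa_j$. This proves (b).

\medskip
The simplest example has two inflating vacua and no terminal ones. Detailed balance gives $\kappa_{21}/\kappa_{12}=e^{S_2-S_1}$, where $S_1$ and $S_2$ are the horizon entropies. If these differ, the tree model is conformally invariant, but the continuum pattern is not, whatever the collision rule. An inversion followed by a reflection belongs to the connected conformal group, so the failure is not confined to a discrete symmetry.

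There is no conflict with the earlier calculations. In \cite{FK} all vacua have the same rate, and in \cite{tree} bubbles do not collide. The argument of \cite{GV2} concerns small bubbles near a regular point of a fixed conformal map, and that situation is covered by Theorems 1 and 2. The failure occurs around the pole, where it persists at all scales.

\section{Conclusions and discussion}

We have shown that the boundary cutoff of \cite{GV} defines a measure for a multiverse of colliding bubbles. In almost every eternally inflating history, the number of events factorizes as in Eq.~(\ref{main}). One factor is a random measure on the boundary, which absorbs all dependence on the history, the fiducial surface and the metric. The other is the number $c_F$, which is determined by the exact rate equation (\ref{rate}). No gauge condition on the boundary metric is needed beyond continuity. The freedom that remains is the assignment of a size to each class of events, and its effect is given by Eq.~(\ref{w}).

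The conjectured UV symmetry holds only in part. The limiting measure is covariant under conformal maps which keep bubble interiors inside. Invariance of the bubble pattern under the full group requires equal decay rates for all inflating vacua. Otherwise the direction of time can be read from the dimensions of the faces, even in a landscape without terminal vacua.

These statements have been proved for the model of Section II, which has several limitations. The walls stay on light cones after a collision, and the outcome depends only on the decay channels and the causal order. The conformal geometry is fixed, which is an idealization when the Hubble rates differ widely. Quantum diffusion and structure formation are not described. Events which continue indefinitely inside terminal vacua are not among our observables. The value $1/8$ in (\ref{K}) is a convenient sufficient bound, and we do not claim that it is sharp.

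Finally, we have not derived a dual field theory, and Theorem 1 does not require one. Theorem 3 is a constraint on any such theory: the probability distribution which it assigns to boundary configurations must single out the parent side of each wall. This could be a property of the state rather than of the action. It remains open at what order in the nucleation rates the asymmetry appears in correlators of finitely many points.

\begin{thebibliography}{99}

\bibitem{review} B. Freivogel, ``Making predictions in the multiverse,'' arXiv:1105.0244.

\bibitem{GV} J. Garriga and A. Vilenkin, ``Holographic multiverse,'' arXiv:0809.4257.

\bibitem{DGSV} A. De Simone, A. H. Guth, M. P. Salem and A. Vilenkin, ``Predicting the cosmological constant with the scale-factor cutoff measure,'' arXiv:0805.2173.

\bibitem{Bousso} R. Bousso, ``Complementarity in the multiverse,'' arXiv:0901.4806.

\bibitem{BY} R. Bousso and I-S. Yang, ``Global-local duality in eternal inflation,'' arXiv:0904.2386.

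\bibitem{BFLR} R. Bousso, B. Freivogel, S. Leichenauer and V. Rosenhaus, ``Boundary definition of a multiverse measure,'' arXiv:1005.2783.

\bibitem{CAH} A. Vilenkin, ``Holographic multiverse and the measure problem,'' arXiv:1103.1132.

\bibitem{GSVW} J. Garriga, D. Schwartz-Perlov, A. Vilenkin and S. Winitzki, ``Probabilities in the inflationary multiverse,'' arXiv:hep-th/0509184.

\bibitem{GW} A. H. Guth and E. J. Weinberg, Nucl. Phys. B {\bf 212}, 321 (1983).

\bibitem{GGV} J. Garriga, A. H. Guth and A. Vilenkin, ``Eternal inflation, bubble collisions, and the persistence of memory,'' arXiv:hep-th/0612242.

\bibitem{EGHL} R. Easther, J. T. Giblin, L. Hui and E. A. Lim, ``A new mechanism for bubble nucleation: classical transitions,'' arXiv:0907.3234.

\bibitem{JY} M. C. Johnson and I-S. Yang, ``Escaping the crunch: gravitational effects in classical transitions,'' arXiv:1005.3506.

\bibitem{Salem} M. P. Salem, ``Multiverse rate equation including bubble collisions,'' arXiv:1210.7181.

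\bibitem{GuthV} A. H. Guth and V. Vanchurin, ``Eternal inflation, global time cutoff measures, and a probability paradox,'' arXiv:1108.0665.

\bibitem{KS} H. Kesten and B. P. Stigum, Ann. Math. Statist. {\bf 37}, 1211 (1966); O. Nerman, Z. Wahrsch. Verw. Gebiete {\bf 57}, 365 (1981).

\bibitem{GV2} J. Garriga and A. Vilenkin, ``Holographic multiverse and conformal invariance,'' arXiv:0905.1509.

\bibitem{FK} B. Freivogel and M. Kleban, ``A conformal field theory for eternal inflation,'' arXiv:0903.2048.

\bibitem{tree} D. Harlow, S. H. Shenker, D. Stanford and L. Susskind, ``Eternal symmetree,'' arXiv:1110.0496.

\bibitem{queue} S. Asmussen, {\em Applied Probability and Queues}, 2nd ed. (Springer, New York, 2003).

\bibitem{SS} P. Shmerkin and V. Suomala, ``Spatially independent martingales, intersections, and applications,'' arXiv:1409.6707.

\bibitem{Zahle} U. Z\"ahle, ``Random fractals generated by random cutouts,'' Math. Nachr. {\bf 116}, 27 (1984).

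\end{thebibliography}

\end{document}
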